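# Sharp Bounds for Ascending Auctions with Correlated Private Values

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine what transaction prices from ascending auctions with $2,\dots,N$ bidders reveal about the distribution of the highest of $n$ correlated private valuations. Under the assumptions of Aradillas-López, Gandhi, and Quint (2013), we obtain the identified set in closed form and show that it is strictly smaller than their bounds. This yields the identified sets for seller profit, bidder surplus, and the optimal reserve price. The worst-case width is of order $n/N$, even with affiliated valuations. If valuations are independent conditional on unrestricted auction heterogeneity, it is exactly $n/N^2$. For a fixed regular valuation model, conditional independence likewise doubles the exponent at which the identified set shrinks in $N$. We also derive minimax rates of estimation and give a numerical illustration.

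## 1 Introduction

The empirical analysis of ascending auctions seeks to predict how sellers and bidders would fare under a different reserve price. This requires the distribution of the highest valuation, which is never revealed because bidding stops when the second-last bidder quits. With symmetric independent private values, it can be recovered from transaction prices. With correlated values, the model is not identified even from all losing bids, see Athey and Haile (2002).

This paper derives the identified set when the number of bidders varies exogenously between $2$ and $N$. We first impose only symmetry and a weak form of positive dependence. The identified set then consists of all distribution functions lying between two explicit functions of the price distributions. Observing all losing valuations does not shrink it.

Stronger dependence assumptions differ greatly in their identifying power. Under affiliation, the worst-case width of the identified set for the distribution of the highest of $n$ valuations remains of order $n/N$. If valuations are independent conditional on auction characteristics, which may be unobserved, nonseparable, and of any dimension, the worst-case width is exactly $n/N^2$. The same gain appears in every regular model: a width of order $nN^{-(1+\alpha)}$ becomes one of order $nN^{-2(1+\alpha)}$, where $\alpha$ is a tail index.

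Much of the literature maintains independence, see for instance Haile and Tamer (2003) and Zincenko (2026). Point identification with unobserved heterogeneity has been obtained under separability, as in Hernández, Quint, and Turansick (2020) and Freyberger and Larsen (2022), or under scalar heterogeneity and injectivity conditions, as in Luo, Sang, and Xiao (2022). Chesher and Rosen (2017) allow for heterogeneity under incomplete bidding and characterize identified sets through families of inequalities. Quint (2008) gives explicit revenue bounds under correlation for a fixed number of bidders.

The closest study is Aradillas-López, Gandhi, and Quint (2013), henceforth AGQ, which Coey, Larsen, Sweeney, and Waisman (2017) extend to asymmetric bidders. AGQ reduce the problem to the distribution of the highest valuation in the largest auction, which they bound using prices from that auction size alone. Assumptions 1–3 and equations (5) and (6) below are theirs. To our knowledge, their bounds are the tightest available in this setting, and the identified set has not been determined for any $N\ge3$. We go beyond their results in three respects. First, we find the identified set under the same assumptions. Second, we show that two leading cases of their model, affiliation and conditional independence, lead to different orders of magnitude. Third, we determine how much of this gain is attainable in finite samples.

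Our proofs use classical results on moment spaces (Karlin and Shapley, 1953) and the extremal property of Chebyshev polynomials behind Markov's inequality. Related moment bounds appear in work on unseen species (Chao, 1987; Mao, 2006) and on panel logit models (Davezies, D'Haultfœuille, and Laage, 2021). Pairing a Chebyshev estimator with a moment-matching lower bound follows Wu and Yang (2019). An additional requirement here is that an alternative model must reproduce the price distributions at all price levels simultaneously. We construct such models by quantile transformations.

Section 2 sets up the notation and the parameters. Section 3 states the assumptions and the results on identification and estimation. Section 4 contains a numerical illustration, and Section 5 a brief conclusion. All proofs are in the appendices.

## 2 Notation and parameters

### 2.1 Valuations, profit, and surplus

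Let $N\ge3$ be the largest number of bidders. Valuations lie in $[0,1]$, and $V_{1:m}\le\dots\le V_{m:m}$ denote the ordered valuations in an auction with $m$ bidders. We call the first $m-1$ of them the losing valuations. Let $G_m$ and $H_m$ be the distribution functions of $V_{m-1:m}$ and $V_{m:m}$, and let $H_1$ be that of a single valuation.

Consider an auction with $n\in\{2,\dots,N\}$ bidders, seller value $v_0\in[0,1)$, and reserve price $r\in[v_0,1]$. The object sells at $\max\{r,V_{n-1:n}\}$ if $V_{n:n}\ge r$. Expected seller profit and bidder surplus are

$$\Pi_n(r)=\int\max\{r,v\}\,dG_n(v)-v_0-(r-v_0)H_n(r-),\qquad S_n(r)=\int_r^1[G_n(v)-H_n(v)]\,dv.$$

As $G_n$ will be observed, $H_n$ is the only unknown in either expression.

### 2.2 Transformations of the price distributions

Let $\psi_m(p)=mp^{m-1}-(m-1)p^m$ for $m\ge2$. This is an increasing bijection of $[0,1]$ with $\psi_m'(1)=0$. For $1\le n\le N$, define

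$$A_n(v)=\sum_{m=n+1}^N\frac{n}{m(m-1)}G_m(v),$$

so that $A_N=0$. For a number $h$ and a polynomial $q(p)=\sum_{k=0}^Nq_kp^k$, define

$$\Lambda_{v,h}(q)=q_0+\sum_{k=1}^Nq_kA_k(v)+\frac hN\,q'(1).\tag{1}$$

We write $a_j=\Lambda_{v,h}\big(p^{N-j}(1-p)^j\big)$ for $0\le j\le N$. By (1), $a_2,\dots,a_N$ do not depend on $h$. Suppressing $v$ and setting $G_1=1$, we have (see Appendix A)

$$a_0=h,\quad a_1=\frac{G_N-h}{N},\quad a_2=\frac{G_{N-1}-G_N}{N-1},\quad a_3=\frac{G_{N-2}-G_{N-1}}{N-2}-a_2.\tag{2}$$

With the convention $0/0=0$, let

$$\ell(v)=G_N-\frac N2\Big(\sqrt{N^2a_2^2+4a_2G_N}-Na_2\Big),\qquad u(v)=G_N-\frac{Na_2^2}{a_3}.\tag{3}$$

Finally, let $I(v)$ be the set of $h$ for which both matrices

$$(a_{i+j})_{0\le i,j\le\lfloor N/2\rfloor}\qquad\text{and}\qquad(a_{i+j+1})_{0\le i,j\le\lfloor(N-1)/2\rfloor}$$

are positive semidefinite. Only their first rows and columns involve $h$. If the remaining blocks are positive definite, Schur complements reduce the definition of $I(v)$ to one quadratic and one linear inequality.

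## 3 Identification and Estimation

### 3.1 Identification

All statements may be read as conditional on observed covariates. The first assumption links auctions of different sizes.

**Assumption 1:** Symmetry and exogenous participation.
There is an exchangeable vector $(V_1,\dots,V_N)$ such that, for each $m\le N$, the valuations in an auction with $m$ bidders are distributed as $(V_1,\dots,V_m)$.

Assumption 1 excludes selection into auction size based on valuations. We call the law of $(V_1,\dots,V_N)$ a structure. The second assumption describes the data.

**Assumption 2:** Prices reveal the second-highest valuation.
The transaction price equals $V_{m-1:m}$, and its distribution $G_m$ is observed for $m=2,\dots,N$.

This holds in a button auction with private values and no binding reserve price. A structure is compatible if it satisfies the maintained assumptions and generates $G_2,\dots,G_N$. The identified set of a parameter collects its values over all compatible structures. Its width is its diameter. The worst-case width is the supremum of the width over all true structures satisfying the maintained assumptions.

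For any structure, let $M_v(q)=q_0+\sum_{k=1}^Nq_kH_k(v)$. Appendix A shows that the structure generates $G_2(v),\dots,G_N(v)$ and has $H_N(v)=h$ if and only if

$$M_v=\Lambda_{v,h}.\tag{4}$$

In particular,

$$H_n=A_n+\frac nNH_N,\tag{5}$$

so it suffices to find the identified set for $H_N$. To this end, we restrict the dependence among valuations.

**Assumption 3:** Positive dependence.
For all $m\le N$ and $v$, $\Pr(V_1\le v\mid\text{exactly }k\text{ of }V_2,\dots,V_m\text{ are}\le v)$ is nondecreasing in $k$, over those $k$ for which it is defined.

Under Assumptions 1–3, AGQ combine (5) with

$$\big[\psi_N^{-1}(G_N(v))\big]^N\le H_N(v)\le G_N(v).\tag{6}$$

The resulting interval for $H_n(v)$ has length $np^{N-1}(1-p)$, where $p=\psi_N^{-1}(G_N(v))$. The maximum of this length is $(n/N)(1-1/N)^{N-1}$, which lies between $n/(eN)$ and $n/(2N)$. Theorem 1 replaces (6) by the identified set.

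**Theorem 1:** Under Assumptions 1–3,

**(a)** the identified set for $H_N$ consists of all distribution functions $H$ with $\ell\le H\le u$. Its smallest and largest elements are
$$\underline H(v)=\sup_{w\le v}\ell(w),\qquad\overline H(v)=\inf_{w\ge v}u(w).$$
The set is the same if the joint distribution of the losing valuations is observed for every $m$.

**(b)** the interval (6) is not sharp at any $v$ with $0<G_N(v)<1$. Specifically, let $p=\psi_N^{-1}(G_N(v))$. If $G_m(v)=\psi_m(p)$ for all $m$, then $\ell(v)=u(v)=p^N$. Otherwise, $\ell(v)>p^N$. Furthermore, $u(v)<G_N(v)$ whenever $G_{N-1}(v)>G_N(v)$.

**(c)** the sharp lower and upper bounds on $\Pi_n(r)$ and $S_n(r)$ are attained at $H_N=\overline H$ and $H_N=\underline H$, respectively. A reserve price $r$ is optimal for some compatible structure if and only if it maximizes $\Pi_n$ on $[v_0,1]$ when $H_N$ equals
$$H^r(v)=\begin{cases}\min\{\overline H(v),\underline H(r-)\},&v<r,\\ \overline H(v),&v\ge r.\end{cases}$$

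**Proof.** See Appendix B.

By (2) and (3), the identified set for $H_N$ depends only on prices at the three largest auction sizes. We next consider the dependence condition of Milgrom and Weber (1982).

**Assumption 4:** Affiliation.
$(V_1,\dots,V_N)$ has a density $f$ with $f(x\vee y)f(x\wedge y)\ge f(x)f(y)$ for all $x,y$.

AGQ show that Assumption 4 implies Assumption 3. Theorem 2 states that it does not improve the worst-case order.

**Theorem 2:** Under Assumptions 1–2 and either Assumption 3 or Assumption 4, the worst-case width of the identified set for $H_n(r)$, $r\in(0,1)$, lies between $n/(24N)$ and $n/(2N)$. This remains true if all losing valuations are observed.

**Proof.** See Appendix C.

The picture changes if the dependence stems from auction characteristics that the researcher does not observe.

**Assumption 5:** Conditional independence.
There is a random distribution function $F$ on $[0,1]$ such that $V_1,\dots,V_N$ are independent draws from $F$, conditional on $F$.

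One may think of $F=F(\cdot\mid\theta)$, with no restriction on $\theta$ or on how it enters. Assumption 5 implies Assumption 3. By de Finetti's theorem, it holds whenever Assumption 1 extends to arbitrarily large, possibly unobserved, auction sizes.

Under Assumption 5, $M_v(q)=E[q(F(v))]$. By (1) and (4), changing $H_N(v)$ while keeping prices fixed moves this expectation in proportion to $q'(1)$. A polynomial of degree $N$ that is bounded by one on $[0,1]$ can have $q'(1)=2N^2$, which leaves little room for such a change.

**Theorem 3:** Under Assumptions 1–2 and 5, and for $r\in(0,1)$,

**(a)** $I(r)$ is the identified set for $H_N(r)$ based on the numbers $G_2(r),\dots,G_N(r)$ alone. It is a compact interval of length at most $1/N$.

**(b)** the identified set for $H_N(r)$ based on the entire price distributions is an interval $[h_*,h^*]\subseteq I(r)$, where
$$h^*=\inf_{\Gamma,\lambda}\ \max_p\Big\{p_r^N+\sum_{v\in\Gamma}\sum_{m=2}^N\lambda_{vm}\big[G_m(v)-\psi_m(p_v)\big]\Big\}.$$
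Here $\Gamma$ ranges over finite subsets of $[0,1)$ containing $r$, $\lambda$ over real arrays, and $p$ over nondecreasing maps from $\Gamma$ to $[0,1]$. Replacing $\inf\max$ by $\sup\min$ gives $h_*$.

**(c)** the worst-case width of the identified set for $H_n(r)$ is exactly $n/N^2$. This remains true if all losing valuations are observed. It also remains true if $F$ is required to be absolutely continuous. With both modifications at once, the worst-case width is at least $n/(2N^2)$.

**Proof.** See Appendix D.

Consequently, the profit functions of any two compatible structures differ by at most $n/N^2$. A seller who optimizes against an arbitrary compatible structure therefore loses at most $2n/N^2$. Part (b) is a duality formula of the kind familiar from moment models with latent variables, see Schennach (2014).

So far, widths have been compared in the worst case. We now fix the law of $F$ and let $N$ grow. Let $\Phi(v,x)=\Pr(1-F(v)\le x)$.

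**Assumption 6:** Regular heterogeneity near $r$.
There are $\alpha,c,C,\rho>0$ and $\gamma\ge0$, with $[r-\rho,r+\rho]\subset(0,1)$, such that $\Phi$ is continuously differentiable on $[r-\rho,r+\rho]\times(0,1)$ and satisfies there
$$\partial_x\Phi\ge c\,x^{\alpha-1}(1-x)^\gamma,\qquad\partial_v\Phi\ge c\,x^\alpha(1-x)^\gamma,\qquad\Phi(r,x)\le Cx^\alpha.$$

The index $\alpha$ measures the rarity of objects that almost nobody values above $r$. For example, suppose that $\operatorname{logit}V_i=\theta+\varepsilon_i$, where $\alpha\theta$ and the $\varepsilon_i$ are independent standard logistic variables. Then $\operatorname{logit}\Phi(v,x)=\alpha(\operatorname{logit}v+\operatorname{logit}x)$, and Assumption 6 holds at every $r\in(0,1)$ with $\gamma=\alpha$.

**Theorem 4:** Let the true structure satisfy Assumptions 1–2 and 5–6. As $N\to\infty$, uniformly in $n\le N$,

**(a)** the AGQ interval for $H_n(r)$ and the identified set under Assumptions 1–3 both have width of exact order $nN^{-(1+\alpha)}$.

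**(b)** the interval $A_n(r)+(n/N)I(r)$ and the identified set under Assumptions 1–2 and 5 both have width of exact order $nN^{-2(1+\alpha)}$.

**Proof.** See Appendix E.

In regular models, the explicit interval $I(r)$ is therefore within a constant factor of sharp.

### 3.2 Estimation

Suppose that we observe $L\ge2$ prices for each $m=2,\dots,N$, independently across auctions. Let $\hat A_n$ be $A_n(r)$ with each $G_m$ replaced by its empirical counterpart. Denote by $T_k$ the Chebyshev polynomial defined by $T_k(\cos t)=\cos kt$. Set

$$k=\min\{N,\lceil\log_{36}L\rceil\},\qquad d=\lfloor N/k\rfloor,\qquad T_k(2z-1)=\sum_{j=0}^kc_jz^j.$$

Our estimator is linear in the empirical price distributions:

$$\hat H_n(r)=\hat A_n-\frac{n}{2k^2d}\Big(c_0+\sum_{j=1}^kc_j\hat A_{jd}\Big).$$

The minimax risk is the smallest worst-case mean absolute error of any estimator of $H_n(r)$. In Theorem 5, the constants implicit in the orders depend only on $n$.

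**Theorem 5:** For $r\in(0,1)$, under Assumptions 1–2,

**(a)** and Assumption 3, the minimax risk is of exact order $L^{-1/2}+1/N$. This order is attained by $\hat A_n+n/(2N)$.

**(b)** and Assumption 5, the minimax risk is of exact order
$$\frac1{\sqrt L}+\frac1{N\min\{N,\log L\}}.$$
This order is attained by $\hat H_n(r)$, which satisfies $E|\hat H_n(r)-H_n(r)|\le 1/(2\sqrt L)+4n/(kN)$.

**Proof.** See Appendix F.

Theorem 5 qualifies the identification results. Conditional independence reduces the term $1/N$ by a factor of order $\min\{N,\log L\}$. Reaching the order $1/N^2$ uniformly over structures thus requires a sample size exponential in $N$, whichever estimator is used.

## 4 Numerical illustration

We compare the bounds in the logistic example with $\alpha=1$ and $r=1/2$. Here $F(r)$ is uniformly distributed, so that $G_m(r)=2/(m+1)$ and $H_n(r)=1/(n+1)$. For odd $N$ and $t=(N+1)(N+3)/4$, Appendix G shows that $A_n(r)+(n/N)I(r)$ equals

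$$\left[\frac1{n+1}-\frac{2n}{t\big(t-1+\sqrt{(2t-1)(2t-3)/3}\big)},\ \ \frac1{n+1}+\frac{2n}{t^2}\right].\tag{7}$$

**Table 1:** Population bounds on $H_3(1/2)=0.25$

| $N$ | AGQ | width | based on $[\ell,u]$ | width | based on $I(r)$ | width |
|---|---|---|---|---|---|---|
| 3 | [0.125, 0.500] | 0.375 | [0.157, 0.417] | 0.260 | [0.157, 0.417] | 0.260 |
| 5 | [0.196, 0.350] | 0.154 | [0.219, 0.300] | 0.081 | [0.229, 0.292] | 0.063 |
| 11 | [0.236, 0.273] | 0.036 | [0.244, 0.259] | 0.015 | [0.248, 0.253] | 0.005 |

Note: Entries are computed from (3) and (5)–(7), using the price distributions at $r$ only.

With $N=11$, Theorem 1 more than halves the width without any further assumption. Under conditional independence, the width falls by a factor of about seven.

## 5 Conclusion

We derived the identified set for the distribution of the highest valuation in ascending auctions with positively dependent private values and exogenous participation. It delivers the identified sets for profit, surplus, and the optimal reserve price. Affiliation leaves the worst-case width at order $n/N$, whereas conditional independence reduces it to exactly $n/N^2$. Under affiliation, we determined only the order of the worst-case width and not the set itself. Under conditional independence, the exact endpoints are given by a variational formula, while the explicit bounds are sharp in the worst case and of the right order in regular models.

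# Appendices

## A Proof of equations (2), (4), and (5)

The definition of $A_m$ gives $mA_{m-1}-(m-1)A_m=G_m$. Hence
$$\Lambda_{v,h}(1)=1,\qquad\Lambda_{v,h}(\psi_m)=G_m(v),\qquad\Lambda_{v,h}(p^N)=h.$$
Setting $\psi_1=1$, we have $\psi_N=p^N+Np^{N-1}(1-p)$ and $\psi_{m-1}-\psi_m=(m-1)p^{m-2}(1-p)^2$. Together with $p^{N-3}(1-p)^3=(p^{N-3}-p^{N-2})(1-p)^2$, this proves (2).

The polynomials $1,\psi_2,\dots,\psi_N$ have distinct degrees and zero derivative at $1$. Adding $p^N$ therefore gives a basis of the polynomials of degree at most $N$.

By exchangeability and inclusion–exclusion, $M_v(p^i(1-p)^j)$ is the probability that $i$ given bidders have valuations at most $v$ and $j$ other given bidders have valuations above $v$. Thus $M_v(1)=1$, $M_v(\psi_m)=\Pr(V_{m-1:m}\le v)$, and $M_v(p^N)=H_N(v)$. Comparing the two functionals on the basis proves (4). Evaluating (4) at $p^n$ proves (5).

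## B Proof of Theorem 1

### B.1 Restrictions at a single price level

Let $b_j=M_v(p^{N-j}(1-p)^j)$. We first show that Assumption 3 is equivalent to
$$b_j^2\le b_{j-1}b_{j+1}\quad\text{for }j=1,\dots,N-1\text{ and all }v.\tag{B.1}$$
Given that exactly $j$ of the other $N-1$ bidders are above $v$, bidder 1 is above $v$ with probability $b_{j+1}/(b_j+b_{j+1})$. For $m=N$, Assumption 3 says that this is nondecreasing in $j$. If $b_j>0$, comparing $j-1$ with $j$ gives (B.1). If $b_j=0$, (B.1) is trivial.

Conversely, (B.1) implies that either all $b_j$ are positive or $b_1=\dots=b_{N-1}=0$. In both cases the conditional probability is nondecreasing where defined. Removing a bidder replaces $b_j$ by $b_j+b_{j+1}$, which preserves (B.1) by the Cauchy–Schwarz inequality. This covers $m<N$. The same inequality shows that Assumption 5 implies (B.1).

By (4), the true structure has $b_j=a_j$ for $j\ge2$. Therefore $a_2\ge0$, and $a_2>0$ implies $a_3>0$. For any $h$, we claim that
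$$a_0,a_1\ge0,\quad a_1^2\le a_0a_2,\quad a_2^2\le a_1a_3\qquad\Longleftrightarrow\qquad\ell(v)\le h\le u(v).\tag{B.2}$$
If $a_2=0$, both sides say that $h=G_N(v)$. If $a_2>0$, then $a_2^2\le a_1a_3$ is equivalent to $h\le u(v)$ and implies $a_1>0$. Since $a_0=G_N-Na_1$, the condition $a_1^2\le a_0a_2$ reads $a_1^2+Na_2a_1-a_2G_N\le0$. For $a_1>0$, this is equivalent to $h\ge\ell(v)$ and implies $a_0>0$. This proves (B.2). Every compatible structure thus satisfies $\ell\le H_N\le u$.

### B.2 The identified set

Let $H$ be a distribution function with $\ell\le H\le u$. Then $H\le G_N$ and $H(1)=1$. Draw valuations from the true structure. Let $U$ be the rank of $V_{N-1:N}$ in $G_N$, randomized at atoms, so that $U$ is uniform and $V_{N-1:N}=G_N^{-1}(U)$ almost surely. Replace the highest valuation by $H^{-1}(U)\ge V_{N-1:N}$ and assign the $N$ values to the bidders in uniformly random order. The new structure is exchangeable and has $H_N=H$.

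In any structure, the ordered valuations of $m$ bidders are distributed as the entries of $(V_{1:N},\dots,V_{N:N})$ at a uniformly drawn set of $m$ positions. The losing valuations never use position $N$. Their joint distribution is therefore unchanged for every $m$, and so is $G_m$.

By (4), the new $b_j$ equal the $a_j$ evaluated at $h=H(v)$. Condition (B.1) holds for $j=1,2$ by (B.2), and for $j\ge3$ because it holds in the true structure. The new structure is thus compatible.

It remains to show that $\underline H$ and $\overline H$ belong to the set. Both are nondecreasing, and monotonicity of the true $H_N$ gives $\ell\le\underline H\le H_N\le\overline H\le u$. In particular, both equal $0$ for $v<0$ and $1$ for $v\ge1$. Since $\ell$ is right-continuous, so is $\underline H$. Since $a_2$ and $a_3$ are right-continuous and $0/0=0$, we have $\limsup_{w\downarrow v}u(w)\le u(v)$. Hence $\overline H(v+)=\inf_{w>v}u(w)=\overline H(v)$. This proves (a).

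### B.3 Comparison with the AGQ bounds

If $G_m(v)=\psi_m(p)$ for all $m$, then $\Lambda_{v,p^N}$ is evaluation at $p$. Both quadratic inequalities in (B.2) then bind at $h=p^N$, so that $\ell(v)=u(v)=p^N<G_N(v)$.

In general, take $h=\ell(v)$ and let $t_j=a_j/[p^{N-j}(1-p)^j]$. This sequence is nonnegative and satisfies $t_j^2\le t_{j-1}t_{j+1}$, so it is convex. We have $a_0+Na_1=\psi_N(p)$ and $\sum_j\binom Nja_j=1$. Under Binomial$(N,p)$ weights, $t_j$ therefore averages one on $\{0,1\}$ and also on $\{2,\dots,N\}$.

Suppose that $t_0\le1$. Then $t_1\ge1$, and convexity makes the sequence nondecreasing. The second average forces $t_1=\dots=t_N=1$, and the first then forces $t_0=1$. Thus $\Lambda_{v,h}$ is evaluation at $p$ and $G_m(v)=\psi_m(p)$ for all $m$. Outside this case, $t_0>1$, that is, $\ell(v)>p^N$. The last claim of (b) follows from (2) and (3).

### B.4 Profit, surplus, and the optimal reserve price

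By (5), $\Pi_n(r)$ and $S_n(r)$ are affine and nonincreasing in $H_N$, which proves the first claim of (c).

For the second, we use a most favourable distribution, as Haile and Tamer (2003) do under independence. The function $H^r$ is a distribution function between $\underline H$ and $\overline H$. It suffices to show that it maximizes $\Pi_n(r)-\Pi_n(s)$ over the identified set for every $s\in[v_0,1]$. Equivalently, it must minimize
$$(r-v_0)H(r-)-(s-v_0)H(s-).$$
For $s>r$, this holds because $H^r(r-)=\underline H(r-)$ and $H^r(s-)=\overline H(s-)$. For $s<r$ and $t=H(r-)$, the expression is at least $(r-v_0)t-(s-v_0)\min\{\overline H(s-),t\}$. This bound is nondecreasing in $t$, and $H^r$ attains it at the smallest possible value $t=\underline H(r-)$.

## C Proof of Theorem 2

The upper bound follows from (6). For the lower bound, we construct two affiliated structures with the same distribution of losing valuations.

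Let $\nu_0,\nu_1,\nu_2$ be the uniform laws on $[0,r/2]$, $(r/2,r]$, and $(r,1]$. Each bidder receives a label $z_i\in\{0,1,2\}$ and then draws independently from $\nu_{z_i}$. A given label vector with $j$ nonzero entries, $k$ of which equal $2$, has probability $w(j,k)$. Let
$$b_j=\int_0^1x^j(1-x)^{N-j}\,N(1-x)^{N-1}dx,\qquad\text{so that}\qquad b_0=\frac12,\quad\frac{b_{j+1}}{b_j}=\frac{j+1}{2N-j-1}.$$
The ratios increase in $j$. Moreover, $b_0b_2\ge2b_1^2$, $b_1b_3\ge\frac32b_2^2$, and $Nb_1>\frac14$. The first structure has $w(j,k)=2^{-j}b_j$. The second is the same except that $w(1,0)=\frac23b_1$ and $w(1,1)=\frac13b_1$.

A strictly positive function on a product of chains satisfies the inequality in Assumption 4 if it does so in each pair of coordinates with the others held fixed (Karlin and Rinott, 1980). By telescoping, it suffices to raise two labels by one step each. The conditions are
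$$w(j+1,k)^2\le w(j,k)\,w(j+2,k),$$
$$w(j+1,k)\,w(j,k+1)\le w(j,k)\,w(j+1,k+1),$$
$$w(j,k+1)^2\le w(j,k)\,w(j,k+2),$$
whenever all terms are defined. They hold for the first structure. For the second, the only affected cases reduce to
$$\tfrac49b_1^2\le\tfrac14b_0b_2,\qquad\tfrac1{16}b_2^2\le\tfrac18w(1,k)\,b_3\ \ (k=0,1),\qquad w(1,1)\le w(1,0),$$
and these follow from the stated properties of $b_j$. The density of the valuations is $w$, evaluated at labels that are nondecreasing in the respective valuations, times a product of univariate functions. Both structures are therefore affiliated.

The structures differ only when exactly one label is nonzero. On this event, the lowest $N-1$ valuations are independent draws from $\nu_0$ in both. By the argument in B.2, the losing valuations have the same distribution for every $m$. The values of $H_N(r)$ differ by $Nb_1/6>1/24$, and (5) finishes the proof.

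## D Proof of Theorem 3

### D.1 The interval at a single price level

We show that $h\in I(r)$ if and only if $\Lambda_{r,h}(q)=\int q\,d\mu$ for some probability measure $\mu$ on $[0,1]$ and all $q$ of degree at most $N$.

Write $q(p)=\sum_js_jp^{N-j}(1-p)^j$, so that $\Lambda_{r,h}(q)=\sum_js_ja_j$. The polynomial $q$ is nonnegative on $[0,1]$ exactly when $\sum_js_jz^j$ is nonnegative on $[0,\infty)$. The latter holds exactly when $\sum_js_jz^j$ is a sum of polynomials of the forms $f(z)^2$ and $zf(z)^2$, each of degree at most $N$ (Pólya and Szegő, 1976, Part VI, Problem 45). Hence $h\in I(r)$ if and only if $\Lambda_{r,h}$ is nonnegative on all polynomials that are nonnegative on $[0,1]$.

Since $\Lambda_{r,h}(1)=1$, the separation theorem shows that this is equivalent to $(\Lambda_{r,h}(p^k))_{k=1}^N$ lying in the compact convex hull of $\{(p,\dots,p^N):p\in[0,1]\}$. This proves the claim and shows that $I(r)$ is a compact interval.

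Every $\mu$ is the law of $F(r)$ for some structure satisfying Assumption 5: draw $p\sim\mu$ and let $F$ put mass $p$ at $0$ and mass $1-p$ at $1$. Together with (4), this proves the first statement of (a).

For the length, take $q(p)=T_N(2p-1)$, which satisfies $|q|\le1$ on $[0,1]$ and $q'(1)=2N^2$. For $h,h'\in I(r)$, (1) gives
$$2N|h-h'|=|\Lambda_{r,h}(q)-\Lambda_{r,h'}(q)|\le2.$$

### D.2 The identified set

For given $\Gamma$, let $\mathcal C_\Gamma$ be the convex hull of the vectors $(p_r^N,(\psi_m(p_v))_{v,m})$ as $p$ ranges over the nondecreasing maps. This set is compact. Let $G=(G_m(v))_{v,m}$ and $I_\Gamma=\{h:(h,G)\in\mathcal C_\Gamma\}$. Then $I_\Gamma$ is a compact interval containing the identified set. The minimax theorem gives
$$\max I_\Gamma=\max_{(h,g)\in\mathcal C_\Gamma}\inf_\lambda\{h+\lambda\cdot(G-g)\}=\inf_\lambda\max_{(h,g)\in\mathcal C_\Gamma}\{h+\lambda\cdot(G-g)\},$$
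and similarly for $\min I_\Gamma$. As $I_\Gamma$ shrinks when $\Gamma$ grows, $\bigcap_\Gamma I_\Gamma=[h_*,h^*]$.

Now take $h\in[h_*,h^*]$. Let $\Gamma_\infty$ consist of $r$ and the rationals in $[0,1)$. The nondecreasing maps from $\Gamma_\infty$ to $[0,1]$ form a compact metric space. For each finite $\Gamma\subset\Gamma_\infty$ containing $r$, consider the laws on this space with $E[p_r^N]=h$ and $E[\psi_m(p_v)]=G_m(v)$ for all $v\in\Gamma$ and $m$. They form a weakly compact set, which is nonempty because maps on $\Gamma$ extend as step functions. By the finite intersection property, one law satisfies the constraints on all of $\Gamma_\infty$.

Set $F(v)=\inf\{p_w:w\in\Gamma_\infty,\,w>v\}$ for $v\in[0,1)$ and $F(1)=1$. This is a random distribution function on $[0,1]$. Dominated convergence and right-continuity of $G_m$ give $E[\psi_m(F(v))]=G_m(v)$ for all $v$. Since $F(r)\ge p_r$, $\psi_2$ is strictly increasing, and $E[\psi_2(F(r))]=E[\psi_2(p_r)]$, we have $F(r)=p_r$ almost surely. The structure is thus compatible and has $H_N(r)=h$, which proves (b).

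### D.3 The worst-case width

The upper bound $n/N^2$ follows from (a) and (5).

For the lower bound, fix an integer $K\ge2$ and let $p_i=(1+\cos(i\pi/K))/2$ for $0\le i\le K$. Lagrange interpolation gives $q'(1)=\sum_id_iq(p_i)$ for $\deg q\le K$, where
$$d_0=\sum_{l\ge1}\frac1{1-p_l},\qquad d_i=\frac{\prod_{l\ne0,i}(1-p_l)}{\prod_{l\ne i}(p_i-p_l)}\quad(i\ge1).$$
Thus $d_i$ has the sign of $(-1)^i=T_K(2p_i-1)$. Choosing $q=1$ and $q=T_K(2p-1)$ yields $\sum_id_i=0$ and $\sum_i|d_i|=2K^2$. Let $\mu^+$ and $\mu^-$ put mass $|d_i|/K^2$ on $p_i$ for even and odd $i$, respectively. These are probability measures, and
$$\int q\,d(\mu^+-\mu^-)=\frac{q'(1)}{K^2}\qquad\text{for }\deg q\le K.\tag{D.1}$$

Take $K=N$ and form the two structures with valuations in $\{0,1\}$ from Section D.1. By (D.1), they have the same $G_m$, while their values of $H_n(r)$ differ by $n/N^2$. For each $j\ge2$, they also assign the same probability to exactly $j$ of the $N$ valuations being equal to $1$. These probabilities determine the distribution of the losing valuations.

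To obtain absolutely continuous $F$, let $\mu^\pm_\epsilon$ be the mixture of $\mu^\pm$ and the uniform law, with weight $\epsilon$ on the latter. Its quantile function $Q^\pm$ is Lipschitz on $[0,1]$, with $Q^\pm(0)=0$. For $U$ uniform on $(0,1)$, set $F^\pm(0)=0$ and
$$F^\pm(v)=\begin{cases}Q^\pm\big((1-rU/v)_+\big),&0<v\le r,\\[2pt]1-\big[1-Q^\pm(1-U)\big]\dfrac{1-v}{1-r},&r\le v\le1.\end{cases}$$
Every realization is a Lipschitz distribution function. For $v\le r$, the law of $F^\pm(v)$ is the mixture of $\mu_\epsilon^\pm$, with weight $v/r$, and a point mass at $0$. For $v\ge r$, it is the image of $\mu_\epsilon^\pm$ under an affine map that fixes $1$. Hence (D.1) gives
$$M_v^+(q)-M_v^-(q)=(1-\epsilon)\min\Big\{\frac vr,\frac{1-v}{1-r}\Big\}\frac{q'(1)}{N^2}\qquad\text{for all }v\in[0,1].$$
The price distributions coincide, and the values of $H_n(r)$ differ by $(1-\epsilon)n/N^2$. As $\epsilon$ is arbitrary, the worst-case width is again $n/N^2$.

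### D.4 Absolutely continuous valuations with all losing valuations observed

Let $n\le K\le N$ and $\delta\in(0,1]$, and take $\nu_0,\nu_1,\nu_2$ from Appendix C. In the first structure, a fair coin selects $i\in\{1,2\}$. We draw $p\sim\mu^+$ if $i=1$ and $p\sim\mu^-$ if $i=2$, and let $F$ be the distribution function of $\nu_0+\delta(1-p)(\nu_i-\nu_0)$. The second structure exchanges $\mu^+$ and $\mu^-$.

The difference between the two laws of $(V_1,\dots,V_m)$ is
$$\frac12\sum_{J\subseteq\{1,\dots,m\}}\sigma_{|J|}\Big[(\nu_1-\nu_0)^{\otimes J}-(\nu_2-\nu_0)^{\otimes J}\Big]\otimes\nu_0^{\otimes J^c},\qquad\sigma_j=\delta^j\!\int(1-p)^jd(\mu^+-\mu^-).$$
By (D.1), $\sigma_1=-\delta/K^2$ and $\sigma_j=0$ for all other $j\le K$. Furthermore, $|\sigma_j|\le\delta^j$ for all $j$. Taking $m=n$ and evaluating on $[0,r]^n$ shows that
$$\text{the values of }H_n(r)\text{ differ by }n\delta/(2K^2).\tag{D.2}$$
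A term with $|J|=1$ only moves the winner from $\nu_2$ to $\nu_1$ or back, so it does not affect the losing valuations. Their laws therefore differ by a signed measure of total mass at most
$$\sum_{K<j\le m}\binom mj(2\delta)^j\tag{D.3}$$
in absolute value. For $K=N$ and $\delta=1$, the sum is empty and (D.2) gives $n/(2N^2)$. This proves (c).

## E Proof of Theorem 4

The constants implicit in $\lesssim$ and $\asymp$ do not depend on $n$ or $N$. Let $X_v=1-F(v)$, and let $H_N$ denote the true distribution function. We use that the Beta function satisfies $B(a,N+b)\asymp N^{-a}$ for fixed $a>0$ and $b$. By (5), the widths for $H_N(r)$ must be shown to be of order $N^{-\alpha}$ in (a) and $N^{-1-2\alpha}$ in (b).

### E.1 Width under positive dependence

The interval (6) contains the identified set, and its length is at most
$$G_N(r)=N(N-1)\int_0^1x(1-x)^{N-2}\Phi(r,x)\,dx\le CN^2B(\alpha+2,N-1)\lesssim N^{-\alpha}.$$

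For the lower bound, let $\omega_j=B(\alpha+j,N-j+\gamma+1)$. Then
$$\frac{\omega_2^2}{\omega_1\omega_3}=\frac{\alpha+1}{\alpha+2}\cdot\frac{N+\gamma-2}{N+\gamma-1}\le\frac{\alpha+1}{\alpha+2}.$$
For $w\in[r,r+\rho]$ and $b_j=E[X_w^j(1-X_w)^{N-j}]$, the bound on $\partial_x\Phi$ gives
$$\begin{aligned}u(w)-H_N(w)&=N\Big(b_1-\frac{b_2^2}{b_3}\Big)=N\min_tE\big[X_w(1-X_w)^{N-3}(1-X_w-tX_w)^2\big]\\&\ge cN\Big(\omega_1-\frac{\omega_2^2}{\omega_3}\Big)\ge\frac{cN\omega_1}{\alpha+2}.\end{aligned}$$
For $w>r+\rho$, we use $u(w)\ge H_N(r+\rho)$ and the bound on $\partial_v\Phi$:
$$u(w)-H_N(r)\ge N\int_0^1(1-x)^{N-1}\big[\Phi(r+\rho,x)-\Phi(r,x)\big]dx\ge c\rho N\omega_1.$$
Taking the infimum over $w\ge r$ gives $\overline H(r)-H_N(r)\gtrsim N\omega_1\asymp N^{-\alpha}$. By Theorem 1, this proves (a).

### E.2 Upper bound under conditional independence

Fix an integer $\kappa>\alpha+1$ and let $k=\lfloor N/\kappa\rfloor$, with $N$ large enough that $k\ge2$. Consider the polynomial of degree $k-1$
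$$D(x)=\frac{1-T_k(1-2x)}{2k^2x}=1-\frac{k^2-1}{3}x+\cdots.$$
At $x=\sin^2t$, it equals $\sin^2(kt)/(k^2\sin^2t)$. Hence $0\le D(x)\le\min\{1,1/(k^2x)\}$ on $[0,1]$. It follows that
$$E[D(X_r)^{\kappa-1}]\le\int_0^1\Pr\big(k^2X_r\le s^{-1/(\kappa-1)}\big)ds\le Ck^{-2\alpha}\int_0^1s^{-\alpha/(\kappa-1)}ds\lesssim N^{-2\alpha}.$$

Let $q_+(p)=D(1-p)^\kappa$ and $q_-(p)=k^2(1-p)D(1-p)^\kappa$. Both have degree at most $N$ and lie between $0$ and $D(1-p)^{\kappa-1}$ on $[0,1]$. Their derivatives at $1$ are $\kappa(k^2-1)/3$ and $-k^2$, respectively. For $h\in I(r)$, Section D.1 gives
$$0\le\Lambda_{r,h}(q_\pm)=E[q_\pm(F(r))]+\frac{h-H_N(r)}{N}\,q_\pm'(1).$$
The two inequalities imply $|h-H_N(r)|\lesssim N^{-1-2\alpha}$.

### E.3 Lower bound under conditional independence

We perturb $\Phi$ by a Jacobi polynomial. For fixed $a,b>0$ and $s\ge1$, we use the following facts from Szegő (1975, Chapter IV and Theorem 7.32.2):

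1. $x^a(1-x)^bP_s^{(a,b)}(1-2x)=\frac1{s!}\frac{d^s}{dx^s}\big[x^{s+a}(1-x)^{s+b}\big]$, and $P_s^{(a,b)}(1)\asymp s^a$.
2. $\frac{d}{dx}P_s^{(a,b)}(1-2x)=-(s+a+b+1)P_{s-1}^{(a+1,b+1)}(1-2x)$.
3. $|P_s^{(a,b)}(1-2x)|\lesssim\min\{s^a,\,s^{-1/2}x^{-a/2-1/4}\}$ on $(0,\frac12]$, and $|P_s^{(a,b)}(1-2x)|\lesssim s^{-1/2}(1-x)^{-b/2-1/4}$ on $[\frac12,1)$.

Let $\beta=2\gamma+3$ and
$$P(x)=\frac{P_{N-1}^{(\alpha+1,\beta)}(1-2x)}{P_{N-1}^{(\alpha+1,\beta)}(1)},\qquad g(x)=x^\alpha(1-x)^\beta P(x).$$
We apply fact 1 and integrate by parts $N-1$ times. All boundary terms vanish, and we obtain
$$\int_0^1x^jg(x)\,dx=0\quad(1\le j\le N-1),\qquad\int_0^1g(x)\,dx=\frac{B(\alpha+1,N+\beta)}{P_{N-1}^{(\alpha+1,\beta)}(1)}\asymp N^{-2-2\alpha}.\tag{E.1}$$

On $(0,\frac12]$, facts 2 and 3 give $|P|\lesssim1$ and $x|P'|\lesssim\min\{N^2x,(N^2x)^{-\alpha/2-1/4}\}\le1$. On $[\frac12,1)$, they give $|P|\lesssim(1-x)^{-\beta/2-1/4}$ and $|P'|\lesssim(1-x)^{-\beta/2-3/4}$. Since $\beta/2-5/4\ge\gamma$, there is a constant $C_1$, independent of $N$, such that
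$$|g(x)|\le C_1x^\alpha(1-x)^\gamma,\qquad|g'(x)|\le C_1x^{\alpha-1}(1-x)^\gamma.$$

Let $\eta(v)=(c/C_1)(\rho-|v-r|)_+$ and $\tilde\Phi(v,x)=\Phi(v,x)+\eta(v)g(x)$. Both $\eta$ and its Lipschitz constant are at most $c/C_1$, and $g(0)=g(1)=0$. By Assumption 6, $\tilde\Phi(v,\cdot)$ is therefore a distribution function on $[0,1]$, and $\tilde\Phi$ is nondecreasing in $v$.

For a single uniform variable $U$, let $\tilde X_v$ be the $U$-quantile of $\tilde\Phi(v,\cdot)$. This is nonincreasing in $v$, and it equals $1$ for $v<0$ and $0$ for $v\ge1$. Its law is weakly right-continuous in $v$, because $X_v$ is right-continuous and $\eta$ is continuous. The right limit $\tilde X_{v+}$ thus has the same law as $\tilde X_v$. Hence $\tilde F(v)=1-\tilde X_{v+}$ is a random distribution function. For $\deg q\le N$, integration by parts and (E.1) give
$$E[q(\tilde F(v))]-E[q(F(v))]=\eta(v)\int_0^1q'(1-x)g(x)\,dx=\eta(v)\,q'(1)\int_0^1g(x)\,dx.$$
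Taking $q=\psi_m$ shows that the new structure is compatible. Taking $q=p^N$ shows that $H_N(r)$ changes by an amount of order $N^{-1-2\alpha}$. Since the identified set is contained in $I(r)$, this and Section E.2 prove (b).

## F Proof of Theorem 5

### F.1 Upper bounds

The weights in each $A_i$ are nonnegative and sum to $1-i/N$. Hence $E|\hat A_i-A_i(r)|\le1/(2\sqrt L)$. By (5), the estimator in (a) has risk at most $1/(2\sqrt L)+n/(2N)$.

For (b), let $q(p)=T_k(2p^d-1)$. It has degree at most $N$ and satisfies $|q|\le1$ on $[0,1]$ and $q'(1)=2k^2d\ge kN$. By (1), (4), and (5),
$$E[\hat H_n(r)]=H_n(r)-\frac{n}{2k^2d}E[q(F(r))],$$
so the absolute bias is at most $n/(kN)$. All roots of $T_k(2z-1)$ are positive, so its coefficients alternate in sign and $\sum_j|c_j|=T_k(3)\le6^k\le6\sqrt L$. The mean absolute deviation of $\hat H_n(r)$ from its expectation is therefore at most $1/(2\sqrt L)+3n/(kN)$. Adding the bias gives the stated bound.

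### F.2 Lower bounds

We use Le Cam's two-point bound. If two structures have parameter values $\Delta$ apart and sample laws within total variation distance $1/2$, then every estimator has risk at least $\Delta/4$ under one of them.

*The term $L^{-1/2}$.* Let $\nu_3$ and $\nu_4$ be the uniform laws on the lower and upper halves of $(r,1]$. Let $F$ correspond to $(\nu_0+\nu_4)/2$ with probability $\frac12+\epsilon$ and to $(\nu_3+\nu_4)/2$ otherwise. We compare $\epsilon=0$ with $\epsilon=1/(4\sqrt L)$, so that $\Delta=2^{-n}/(4\sqrt L)$.

Under the two possible values of $F$, prices can be coupled to agree whenever at least two bidders draw from $\nu_4$. The corresponding price densities $f_m,f_m^*$ thus satisfy $\int|f_m-f_m^*|\le2(m+1)2^{-m}$. The $\chi^2$ divergence between the two structures for one auction is
$$\epsilon^2\int\frac{(f_m-f_m^*)^2}{(f_m+f_m^*)/2}\le4\epsilon^2(m+1)2^{-m}.$$
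As $\sum_{m\ge2}(m+1)2^{-m}=2$, the Kullback–Leibler divergence between the sample laws is at most $8L\epsilon^2=1/2$. Pinsker's inequality bounds their total variation distance by $1/2$. Both structures satisfy Assumptions 3 and 5, so both minimax risks are at least $2^{-n}/(16\sqrt L)$. Together with the two structures in Appendix C, this proves (a).

*The second term in (b).* Take the structures of Section D.4 with
$$K=\min\{N,\ n+\lceil\log_2(NL)\rceil\},\qquad\delta=\frac{K}{12N}.$$
If $K=N$, the sample laws coincide. Otherwise, (D.3) is at most
$$\sum_{j>K}\Big(\frac{2eN\delta}{j}\Big)^j\le2^{-K}\le\frac1{NL}.$$
The total variation distance for one auction is at most half of this, and there are fewer than $NL$ auctions. The sample laws are therefore within distance $1/2$. By (D.2), the minimax risk is at least $n/(96NK)$.

If $N\le L$, then $K$ is at most a constant depending on $n$ times $\min\{N,\log L\}$. If $N>L$, then $1/(N\min\{N,\log L\})\le1/(L\log2)$, which is dominated by the term $L^{-1/2}$. This proves (b).

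## G Proof of equation (7)

Let $N=2k+1$, so that $t=(k+1)(k+2)$, and let $s=(h-H_N(r))/N$. Then $\Lambda_{r,h}(q)=\int_0^1q+sq'(1)$, and the implied value of $H_n(r)$ is $1/(n+1)+ns$. The two matrix conditions defining $I(r)$ state that, for all $f$ of degree at most $k$,
$$\int_0^1pf^2\,dp+sf(1)\big[f(1)+2f'(1)\big]\ge0,\qquad\int_0^1(1-p)f^2\,dp\ge sf(1)^2.$$

The orthonormal polynomials for the weight $1-p$ are $\sqrt{2i}\,P_{i-1}^{(1,0)}(2p-1)$, $i=1,\dots,k+1$. Their squared values at $1$ are $2i^3$ and sum to $t^2/2$. The second condition is thus $s\le2/t^2$.

For the weight $p$, the orthonormal polynomials are $\sqrt{2i}\,P_{i-1}^{(0,1)}(2p-1)$. In this basis, the functionals $f(1)$ and $f(1)+2f'(1)$ have coordinates $y_i=\sqrt{2i}$ and $z_i=\sqrt{2i}(2i^2-1)$. Summing gives
$$|y|^2=t,\qquad y\cdot z=t(t-1),\qquad|z|^2=t(2t-1)(2t-3)/3.$$
The product of the two functionals has extreme values $(y\cdot z\pm|y||z|)/2$ on the unit sphere. The first condition is therefore
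$$-\frac2{|y||z|+y\cdot z}\le s\le\frac2{|y||z|-y\cdot z}.$$
Its upper limit exceeds $2/t^2$, because $t\ge6$ and $|y||z|\le2t^2/\sqrt3$. Combining the two conditions proves (7).
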